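\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\hGC}{\mathrm{hGC}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Geodesic complexity up to homotopy]{Up to homotopy, geodesic and topological complexity differ by a universal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

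\begin{document}

\begin{abstract}
The geodesic complexity GC of a metric space counts the continuous rules needed to choose a shortest path between any two points. It is at least the topological complexity TC, and it can exceed it by any amount. We prove that all but a bounded part of this excess can be removed without changing the homotopy type: every connected finite complex $X$ is homotopy equivalent to a compact polyhedron with a geodesic metric for which $\GC\le\TC(X)+9$. For a closed manifold $M$, we construct a geodesic metric with $\GC\le\TC(M)+10$ on the product of $M$ with a disc. There is no assumption on the dimension or on the fundamental group. The metrics are not Riemannian.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A motion planner for a mechanical system takes two states and returns a motion from one to the other. Farber \cite{Far03} observed that the topology of the configuration space usually forces a planner to be discontinuous, and he measured this by the number of continuous rules it must use. We write $I=[0,1]$, and we call the endpoint map $X^I\to X\times X$ the \emph{free path fibration}.

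\begin{definition}[Farber]
The \emph{topological complexity} $\TC(X)$ is the least $k$ such that $X\times X$ is covered by $k+1$ open sets, over each of which the free path fibration has a section.
\end{definition}

This definition puts no restriction on the length of the motions. Recio-Mitter \cite{RM} introduced the version in which every motion has to be optimal. A path $\gamma\colon I\to Y$ in a metric space is a \emph{geodesic} if $d(\gamma(t),\gamma(t'))=|t-t'|\,d(\gamma(0),\gamma(1))$ for all $t,t'$. A metric is \emph{geodesic} if any two points are joined by a geodesic. Let $GY\subset Y^I$ be the space of geodesics and $\pi\colon GY\to Y\times Y$ the endpoint map.

\begin{definition}[Recio-Mitter]
The \emph{geodesic complexity} $\GC(Y,d)$ is the least $k$ such that $Y\times Y$ can be partitioned into $k+1$ locally compact sets, over each of which $\pi$ has a continuous section.
\end{definition}

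For compact polyhedra, $\TC$ can also be defined by partitions into locally compact sets \cite[Proposition 4.12]{Far08}. Therefore $\TC(Y)\le\GC(Y,d)$. The basic question about geodesic complexity is how far this inequality is from an equality.

Equality holds for round spheres, real projective spaces, flat tori and the flat Klein bottle \cite{RM}, and for some configuration spaces of two robots \cite{Dav,DHRM}. Davis and Recio-Mitter \cite{DRM} treated flat Klein bottles of all dimensions. Mescher and Stegemeyer \cite{MS1,MS2} obtained bounds from the structure of the cut locus, and computed $\GC$ for complex and quaternionic projective spaces; see also the survey \cite{Mes}. On the other hand, Recio-Mitter showed that $\GC-\TC$ can be arbitrarily large, even on spheres and Euclidean spaces with suitable metrics.

In these last examples the gap comes from the metric, since the standard metrics have no gap. This leaves open whether the \emph{topology} of a space can force shortest-path planning to be much harder than arbitrary planning. The known upper bounds rely on an explicit description of the cut locus, and we know of no general upper bound for $\GC$ in terms of $\TC$. Such a bound does exist for the efficient topological complexity of B\l{}aszczyk and Carrasquel-Vera \cite{BCV}, but there the motions only have to be optimal almost everywhere, so that the cut locus is exempt.

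Our main result shows that the homotopy type cannot force a large gap. All metrics in this paper induce the given topology.

\begin{theorem}\label{thm:main}
Every connected finite complex $X$ is homotopy equivalent to a compact polyhedron $Y$ with a geodesic metric $d$ such that
\[
\TC(X)\le\GC(Y,d)\le\TC(X)+9 .
\]
\end{theorem}

Let $\hGC(X)$ denote the minimum of $\GC(Y,d)$ over all compact polyhedra $Y\simeq X$ and all geodesic metrics $d$ on $Y$. This is the largest homotopy invariant which is a lower bound for geodesic complexity. The theorem determines it up to an additive constant.

\begin{corollary}\label{cor:main}
For every connected finite complex $X$,
\[
\TC(X)\le\hGC(X)\le\TC(X)+9 .
\]
In particular, $\hGC(X)\le\cat(X\times X)+9\le2\dim X+9$.
\end{corollary}

Here $\cat$ is the normalized Lusternik--Schnirelmann category. The inequality $\TC(X)\le\cat(X\times X)$ of \cite{Far03} fails for $\GC$ by arbitrarily large amounts \cite{RM}. By the corollary it is restored, up to a constant, on a suitable model of $X$, and so is every other upper bound for $\TC$.

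There is a classical precedent. Fox \cite{Fox} showed that the geometric category of a complex is not a homotopy invariant, and Ganea \cite{Gan} proved that its minimum over a homotopy type is $\cat$ or $\cat+1$. Corollary \ref{cor:main} is an analogue of Ganea's theorem for motion planning.

For manifolds it is enough to multiply by a disc.

\begin{theorem}\label{thm:manifold}
Let $M$ be a closed connected smooth or PL manifold. For all sufficiently large $n$, the manifold $M\times D^n$ has a geodesic metric $d$ such that
\[
\TC(M)\le\GC(M\times D^n,d)\le\TC(M)+10 .
\]
\end{theorem}

\begin{remark}
Our metrics are not Riemannian, and the proofs make essential use of branching geodesics. We do not claim that the constants are optimal, and we do not obtain a metric on $M$ itself. See Section \ref{sec:further}.
\end{remark}

We now describe the difficulty and the idea of the proof. It is tempting to make all long geodesics pass through a common point. The domain of a rule which does this contracts in $Y\times Y$, so this approach leads to $\cat(X\times X)$. That number can be twice $\TC(X)$, as it is for tori. To reach $\TC(X)$, the paths of an optimal planner have to be turned into geodesics. Adding them to the space as shortcuts creates new points. These need shortcuts of their own, which cover longer and longer distances in $X$. The main problem is to stop this process at a compact space.

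We use two copies of $X$, joined by one edge of length $1$ for each member of a compact family $P$ of paths in $X$. In Section \ref{sec:cylinder} we compute the resulting metric and see that it has many geodesics. In Section \ref{sec:family}, which is the core of the paper, we construct a family $P$ containing all the edges that its own points require. The construction spreads a cover of $X$ by $\cat(X)+1$ contractible pieces over many stages, so that only a bounded number of additional rules is in use near any pair of points. Theorems \ref{thm:main} and \ref{thm:manifold} are proved in Sections \ref{sec:proof} and \ref{sec:manifolds}.

Some ingredients are standard. The counting in Section \ref{sec:gradings} is the argument behind the usual product inequalities for $\cat$ and $\TC$. The use of finite chains of points as a model for paths, and the formula for joining nearby points of a complex, go back to Milnor \cite{Mil56,Mil59}.

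\section{Counting rules}\label{sec:gradings}

\begin{definition}
A \emph{grading} of a space $Z$ is a bounded function $\lambda\colon Z\to\{0,1,2,\dots\}$ such that all the sets $\{\lambda\ge i\}$ are closed. Its \emph{levels} are the sets $\{\lambda=i\}$.
\end{definition}

Levels are locally closed. Hence, if $Y$ is compact and $Y\times Y$ has a grading $\lambda\le k$ such that $\pi$ has a section over each level, then $\GC(Y,d)\le k$.

\begin{lemma}\label{lem:sum}
A finite sum of gradings is a grading, and each summand is locally constant on each level of the sum.
\end{lemma}

\begin{proof}
Every point $z$ has a neighborhood on which each summand is at most its value at $z$. The same then holds for the sum. At a point of this neighborhood where the sum has the same value as at $z$, so does each summand.
\end{proof}

Our geodesics will be concatenations of finitely many $1$-Lipschitz segments. Suppose that the segments and their durations depend continuously on a parameter, and that the total duration equals the distance between the endpoints. Then rescaling to $I$ gives a continuous family of geodesics. We use this without further comment.

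We also need a supply of metrics with a single rule for nearby points.

\begin{lemma}\label{lem:cat1}
Every compact connected polyhedron has a geodesic metric in which points at distance at most $3$ are joined by a unique geodesic, depending continuously on its endpoints. These metrics can be chosen so that PL maps between such polyhedra are Lipschitz.
\end{lemma}

\begin{proof}
The barycentric subdivision of a triangulation is a flag complex. By Gromov's criterion, its all-right piecewise spherical metric is $\mathrm{CAT}(1)$ \cite[II.5.18]{BH}. Geodesics between points at distance less than $3.1$ are therefore unique and vary continuously \cite[II.1.4]{BH}. On each simplex the metric is bi-Lipschitz to a Euclidean one, which gives the last assertion.
\end{proof}

The conclusion of the lemma persists when the metric is multiplied by a constant larger than $1$.

\section{A metric with many geodesics}\label{sec:cylinder}

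From now on $X$ is a connected finite simplicial complex. The following example is the model for our construction.

\begin{example}
Consider a complete bipartite graph with edges of length $1$, and let $t\in I$ be the height function. Take points at heights $t\le t'$ on edges with no common vertex. Their distance is $2-(t'-t)$. A geodesic goes down from the first point to a vertex, climbs an edge, and goes down to the second point. If the graph has multiple edges, then \emph{any} edge with the correct endpoints can be used in the middle.
\end{example}

We replace each of the two sets of vertices by a copy of $X$.

\begin{definition}
A \emph{path system} over $X$ is a compact polyhedron $P$, containing $X$ as a subpolyhedron and deformation retract, together with a continuous map $E\colon P\times I\to X$ such that
\begin{enumerate}[(i)]
\item the maps $e_0=E(\cdot,0)$ and $e_1=E(\cdot,1)$ are PL, and
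\item $E(x,t)=x$ for all $x\in X$ and $t\in I$.
\end{enumerate}
For $w=(p,t)\in P\times I$ we write $e_a(w)=e_a(p)$. A \emph{crossing} for a pair $w,w'\in P\times I$ is a point $q\in P$ with
\[
e_0(q)=e_0(w),\qquad e_1(q)=e_1(w').
\]
\end{definition}

Let $P$ be a path system such that $(e_0,e_1)\colon P\to X\times X$ is onto. Let $Y$ be the double mapping cylinder of $e_0$ and $e_1$. It is obtained from $P\times I$ and two copies $X_0,X_1$ of $X$ by identifying $(p,a)$ with $e_a(p)\in X_a$. We write $[p,t]$ for the image of $(p,t)$.

Both $e_0$ and $e_1$ are homotopy equivalences, because they restrict to the identity of $X$. Thus $Y\simeq X$. The mapping cylinder of a PL map of compact polyhedra can be triangulated compatibly with its ends \cite{Coh67}, so $Y$ is a compact polyhedron. The map $E$ induces a continuous map $\rho\colon Y\to X$.

Choose metrics $d_X$ and $d_P$ as in Lemma \ref{lem:cat1}, and enlarge $d_P$ by a constant factor so that $e_0$ and $e_1$ are $1$-Lipschitz. Give $P\times I$ the metric $d_P(p,p')+|t-t'|$. Define $d(y,y')$ to be the infimum of the lengths of finite concatenations of paths in $P\times I$, $X_0$ and $X_1$ leading from $y$ to $y'$.

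\begin{proposition}\label{prop:metric}
For $y=[p,t]$ and $y'=[p',t']$, the number $d(y,y')$ is the minimum of
\begin{align*}
\ell_h&=|t-t'|+d_P(p,p'), &\ell_0&=t+t'+d_X(e_0p,e_0p'),\\
\ell_f&=2-|t-t'|, &\ell_1&=2-t-t'+d_X(e_1p,e_1p').
\end{align*}
The function $d$ is a geodesic metric and induces the topology of $Y$.
\end{proposition}

\begin{proof}
Each of the four numbers is the length of a path from $y$ to $y'$.
\begin{itemize}
\item For $\ell_h$, move vertically to height $t'$, and then along a geodesic of $P$.
\item For $\ell_a$, with $a=0,1$, move vertically to $X_a$, then along a geodesic of $X_a$, and then vertically to $y'$.
\item For $\ell_f$ and $t\le t'$, choose a crossing $q$ for $(p,t),(p',t')$. Go down $\{p\}\times I$ to $X_0$, up $\{q\}\times I$ to $X_1$, and down $\{p'\}\times I$ to $y'$. For $t>t'$, reverse the corresponding path from $y'$ to $y$.
\end{itemize}

Conversely, fix $(p',t')$ and let $\varphi(p,t)$ be the minimum of the four numbers. Each of them is $1$-Lipschitz in $(p,t)$, and hence so is $\varphi$. For $t=0$ we have $\ell_h\ge\ell_0$ and $\ell_1\ge\ell_f$. Thus $\varphi(p,0)=\min(\ell_0,\ell_f)$ is a $1$-Lipschitz function of $e_0(p)\in X_0$. Similarly, $\varphi(p,1)=\min(\ell_1,\ell_f)$ is a $1$-Lipschitz function of $e_1(p)\in X_1$. So $\varphi$ is defined on $Y$, it vanishes at $y'$, and its variation along any admissible concatenation is at most the length. This proves the formula.

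The formula shows that $d(y,y')=0$ only if $y=y'$, and that distances are attained by paths. The identity from the compact space $Y$ to $(Y,d)$ is continuous, because $P\times I\to(Y,d)$ is $1$-Lipschitz. It is therefore a homeomorphism.
\end{proof}

\begin{definition}
A pair $(y,y')$ is \emph{far} if $d(y,y')=\ell_f$, and \emph{near} otherwise.
\end{definition}

Far pairs form a closed set $\Phi$, and near pairs form an open set $\mathcal N$. For a far pair, every crossing gives a geodesic. Near pairs need only three rules, however complicated $X$ and $P$ are.

\begin{lemma}\label{lem:near}
The set $\mathcal N$ has a grading with values in $\{0,1,2\}$ such that $\pi$ has a section over each level.
\end{lemma}

\begin{proof}
Let $\mathcal N_0$ be the set of near pairs with $t,t'<1$ and $d=\ell_0$. On $\mathcal N_0$ we have $t+t'\le d$. A near pair satisfying this inequality has $t+t'<2-|t-t'|$, and so $t,t'<1$. Since $e_0(p)$ is a continuous function of $[p,t]\in Y-X_1$, it follows that $\mathcal N_0$ is closed in $\mathcal N$. On $\mathcal N_0$ we have $d_X(e_0p,e_0p')<2$. Hence the path of length $\ell_0$ described above depends continuously on the pair. Define $\mathcal N_1$ symmetrically.

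By the proof of Proposition \ref{prop:metric}, the remaining near pairs satisfy $0<t,t'<1$ and $d=\ell_h$. For them $d_P(p,p')<2$, so the path of length $\ell_h$ depends continuously on the pair. Assign the value $2$ to $\mathcal N_0$, the value $1$ to $\mathcal N_1-\mathcal N_0$, and the value $0$ to the rest.
\end{proof}

\begin{remark}\label{rem:wall}
For far pairs one could simply take as crossings the paths of an optimal planner on $X$. Its discontinuities would be governed by $(e_0p,e_1p')$ when $t<t'$, and by $(e_0p',e_1p)$ when $t>t'$. These two patterns of discontinuities meet along $t=t'$, and the resulting bound is about $2\,\TC(X)$.

To avoid this we use a single pattern, governed by $(\rho(y),\rho(y'))$. The obvious crossing is then a splice: the beginning of the path $p$, a path of the planner, and the end of the path $p'$. A splice may be longer than both $p$ and $p'$, so a family of all paths up to a given length will not do.
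\end{remark}

\section{A compact family which contains its own crossings}\label{sec:family}

This section is purely topological.

\begin{proposition}\label{prop:key}
Let $\mathcal F$ be a finite collection of compact subsets of $X\times X$, each of which has an open neighborhood over which the free path fibration has a section. Then there are a path system $P$ over $X$ and a grading
\[
\nu\colon P\times I\to\{0,1,2\},\qquad \nu|_{X\times I}=0,
\]
with the following property. For all $F\in\mathcal F$ and $b,b'\in\{0,1,2\}$, a crossing can be chosen continuously on the set
\[
\{(w,w')\;|\;\nu(w)=b,\ \nu(w')=b',\ (E(w),E(w'))\in F\}.
\]
Moreover, the inclusion $X\to P$ is a simple homotopy equivalence.
\end{proposition}

The proof has two main parts. First we add the missing crossings in successive generations, in such a way that the category of each generation is smaller than that of the previous one. After finitely many generations, all the crossings still missing have null-homotopic endpoints. We then supply these by one contractible family, built so that its paths can be extended or shortened without leaving it.

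We will use the following form of the mapping cylinder. For a simplicial map $f\colon R\to X$, let $\mathrm{Cyl}(f)$ be the complex whose simplices are the joins $\sigma*\tau$, where $\sigma$ and $\tau$ are possibly empty simplices of $R$ and $X$, and $f(\sigma)\cup\tau$ spans a simplex of $X$. It contains $R$ and $X$, and $f$ extends to a simplicial retraction $r\colon\mathrm{Cyl}(f)\to X$. Every point $z$ lies in a common simplex with $r(z)$. Thus $r$ is a deformation retraction whose point inverses are star-shaped. In particular it is a simple homotopy equivalence \cite{Coh67}. For a PL map we first subdivide to make it simplicial.

\begin{proof}[Proof of Proposition \ref{prop:key}]
A \emph{block} is a compact polyhedron $A$, not necessarily connected, with a continuous map $E\colon A\times I\to X$ whose ends $e_0,e_1$ are PL. For blocks $A,A'$ and $F\in\mathcal F$, put
\[
T(A,A',F)=\{(w,w')\in(A\times I)\times(A'\times I)\;|\;(E(w),E(w'))\in F\}.
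\]
By the assumption on $F$, this compact set has a compact polyhedral neighborhood $T^+(A,A',F)$ in $(A\times I)\times(A'\times I)$ on which $E(w)$ and $E(w')$ are homotopic, as maps to $X$. Consequently, on $T^+(A,A',F)$,
\begin{equation}\label{eq:homotopic}
e_0(w)\simeq e_0(w')\simeq e_1(w').
\end{equation}
For a map $f\colon A\to X$ we write $\cat f\le c$ if $A$ is covered by $c+1$ open sets on each of which $f$ is null-homotopic. Let $m=\cat(X)$.

\step{Step 1: Blocks of decreasing category}

Let $C_0=X$, regarded as the block of constant paths. Suppose that $0\le j\le m$, and that blocks $C_0,\dots,C_j$ have been constructed with $\cat(e_0|_{C_i})\le m-i$. Put
\[
R_{j+1}=\bigsqcup_{F\in\mathcal F}\ \bigsqcup_{\max(i,i')=j}T^+(C_i,C_{i'},F).
\]
On $R_{j+1}$ consider the PL maps $f_0(w,w')=e_0(w)$ and $f_1(w,w')=e_1(w')$. By \eqref{eq:homotopic} they are homotopic. Also $\cat f_0\le m-j$, since on each summand $f_0$ factors up to homotopy through $e_0|_{C_j}$.

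Choose a PL homotopy $h\colon R_{j+1}\times I\to X$ from $f_0$ to $f_1$, and define a block by
\[
B_{j+1}=R_{j+1}\times I,\qquad E((z,u),t)=h(z,ut).
\]
Its \emph{base} $R_{j+1}\times\{0\}$ consists of constant paths. By construction,
\begin{equation}\label{eq:taut}
((w,w'),1)\in B_{j+1}\ \text{ is a crossing for }(w,w')\in R_{j+1}.
\end{equation}

We have $e_0(z,u)=f_0(z)$, so $\cat(e_0|_{B_{j+1}})\le m-j$. Shrink a corresponding open cover to a cover by compact subpolyhedra. Let $Z_{j+1}$ be one of its members, and let $C_{j+1}$ be the union of the others. Then
\[
B_{j+1}=C_{j+1}\cup Z_{j+1},\qquad e_0|_{Z_{j+1}}\text{ is null-homotopic},
\]
and $\cat(e_0|_{C_{j+1}})\le m-j-1$. For $j=m$ the set $C_{m+1}$ is empty, and the induction ends. Let
\[
\mathcal A=\{C_0,\dots,C_m,Z_1,\dots,Z_{m+1}\}.
\]

\step{Step 2: A contractible space of chains}

Use barycentric coordinates on $X$, and call $x,x'\in X$ \emph{adjacent} if $\|x-x'\|_1\le1$. For adjacent points, the coordinatewise minimum of $x$ and $x'$ is nonzero. Normalizing it gives a point $x\wedge x'\in X$, which shares a simplex with $x$ and a simplex with $x'$. The \emph{standard path} from $x$ to $x'$ runs linearly to $x\wedge x'$ in time $1/2$, and then linearly to $x'$ in time $1/2$. It depends continuously on $(x,x')$, and it is constant if $x=x'$.

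If $\|x-x'\|_1=2\delta$, then both $x$ and $x\wedge x'$ are at distance $\delta$ from the coordinatewise minimum. So $\|x-x\wedge x'\|_1\le2\delta$. By convexity of the norm, every point of the standard path is adjacent to $x$.

For an integer $\Lambda\ge2$, call a path $\gamma\colon[0,\Lambda]\to X$ \emph{slow} if it is constant on $[0,1]$, and $\gamma(u),\gamma(u')$ are adjacent whenever $|u-u'|\le1$. By uniform continuity, a family of paths parametrized by a compact space can be reparametrized as a family of slow paths, for every sufficiently large $\Lambda$.

Fix a point $v\in X$, and a cover of $X$ by compact subpolyhedra $V_0,\dots,V_m$ whose inclusions are null-homotopic. Choose the following continuous families of paths.
\begin{enumerate}[(F1)]
\item For each $a$, paths from $v$ to the points of $V_a$.
\item For $F\in\mathcal F$ and $A,A'\in\mathcal A$, at least one of which is some $Z_j$: paths from $v$ to $e_0(w)$ and from $v$ to $e_1(w')$, parametrized by $(w,w')\in T(A,A',F)$. These exist by \eqref{eq:homotopic}.
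\item For $F\in\mathcal F$ and $A\in\mathcal A$: paths from $x$ to $e_0(w)$, parametrized by the pairs $(w,x)\in(A\times I)\times X$ with $(E(w),x)\in F$; and paths from $x$ to $e_1(w)$, parametrized by the pairs with $(x,E(w))\in F$. To obtain these, use the section over $F$ and then follow the path underlying $w$.
\end{enumerate}
There are finitely many families, and their parameter spaces are compact. Fix $\Lambda$ so that all of them can be taken to be slow. Only now do we define
\[
L=2\Lambda+(m+1)(\Lambda+2)+1,\qquad \tau_a=L+(a+1)(\Lambda+2),\qquad N=\tau_m .
\]
Put $G_a=V_a\cup\dots\cup V_m$, so that $G_0=X$ and $G_{m+1}=\emptyset$.

A \emph{chain} is a sequence $\alpha=(x_0,\dots,x_N)$ in $X$ with $x_0=v$, whose consecutive terms are adjacent. We regard it as a path $\alpha\colon[0,\infty)\to X$ by interpolating with standard paths and staying at $x_N$ after time $N$. Let $H$ be the space of pairs $(\alpha,\ell)$, with $\alpha$ a chain and $\ell\in[0,N]$, such that
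\begin{enumerate}[(H1)]
\item $x_i=x_N$ for all indices $i>\ell$, and
\item $x_L\in G_{a+1}$ for all $a\in\{0,\dots,m\}$ with $\ell>\tau_a$.
\end{enumerate}
Thus the longer a chain is, the more we know about its position at time $L$. These are closed piecewise linear conditions, so $H$ is a compact polyhedron. The \emph{endpoint} of $(\alpha,\ell)$ is $x_N$. It is a PL function on $H$, and it equals $\alpha(\ell+1)$.

For $\theta\in[0,N]$, the \emph{truncation} of $(\alpha,\ell)$ consists of the sequence with terms $\alpha(\min(i,\theta))$ and the number $\min(\ell,\theta)$. The sequence is a chain, because $\alpha(\theta)$ is adjacent to $\alpha(\lfloor\theta\rfloor)$. It satisfies (H1). It satisfies (H2) because $x_L$ is unchanged when $\theta>\tau_a$. Truncation therefore contracts $H$ to the point $*$ given by the constant chain and $\ell=0$.

Make $H\times H$ into a block as follows. For $w=(h_0,h_1,t)$, let $(\alpha,\ell)$ be $h_0$ if $t\le1/2$ and $h_1$ if $t>1/2$. Put
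\[
\theta=|1-2t|(\ell+1),\qquad E(w)=\alpha(\theta).
\]
Both $\theta$ and the path $\alpha|_{[0,\theta]}$ depend continuously on $w$, since $\theta=0$ when $t=1/2$. The map $e_a$ sends $(h_0,h_1)$ to the endpoint of $h_a$.

\step{Step 3: Extending a chain}

We claim that there is a closed set $Z_H\subset H\times H\times I$ with the following property.
\begin{quote}
On $Z_H$, and separately on its complement, one can assign continuously to each $w$ and each slow path $\gamma$ starting at $E(w)$ an element of $H$ with endpoint $\gamma(\Lambda)$.
\end{quote}
For a path $\Gamma\colon[0,D]\to X$ starting at $v$, with $D\le N$, extend $\Gamma$ constantly and put
\[
[\Gamma]=\big((\Gamma(0),\Gamma(1),\dots,\Gamma(N)),\,D\big).
\]
This pair satisfies (H1), and its endpoint is $\Gamma(D)$.

With $\alpha$ and $\theta$ associated to $w$ as above, let $Z_H$ be the union of the sets
\[
Z_H^a=\{w\;|\;\tau_a-\Lambda\le\theta\le\tau_a+1,\ \alpha(L)\in V_a\},\qquad 0\le a\le m.
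\]
Note that $\tau_0-\Lambda>L$ and $\tau_{a+1}-\Lambda=\tau_a+2$. Hence these sets are closed and pairwise disjoint.

\emph{Outside $Z_H$ we extend.} Let $\Gamma$ be $\alpha|_{[0,\theta]}$ followed by $\gamma$. Its duration is $D=\theta+\Lambda$. Its values at consecutive integers are adjacent. Indeed, the value at $\lfloor\theta\rfloor+1$ is $\alpha(\theta)$, because $\gamma$ is constant on $[0,1]$, and the later steps are covered by the slowness of $\gamma$.

Suppose that $D>\tau_a$ for some $a\in\{0,\dots,m\}$. Then $\theta>L$, so $\Gamma(L)=\alpha(L)$. We show that this point lies in $G_{a+1}$. If $\theta>\tau_a+1$, then $\ell>\tau_a$ and (H2) applies. Otherwise $\tau_a-\Lambda<\theta\le\tau_a+1$. In this case $\alpha(L)\in G_a$: this is trivial for $a=0$, and for $a\ge1$ it follows from (H2), since $\ell\ge\theta-1>\tau_{a-1}$. As $w\notin Z_H^a$, we have $\alpha(L)\notin V_a$. So again $\alpha(L)\in G_{a+1}$.

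For $a=m$ this conclusion is impossible, which shows that $D\le N$. For the other values of $a$ it is condition (H2). Hence $[\Gamma]\in H$.

\emph{On $Z_H^a$ we shorten.} Let $\Gamma$ consist of the slow path from $v$ to $\alpha(L)$ given by (F1), followed by $\alpha|_{[L,\theta]}$, followed by $\gamma$. Since $\Lambda$ and $L$ are integers, the values of $\Gamma$ at consecutive integers are adjacent, as before. Its duration is
\[
2\Lambda+\theta-L\le2\Lambda+\tau_m+1-L=L<\tau_0 .
\]
Thus (H2) is vacuous and $[\Gamma]\in H$.

Both constructions are continuous in $(w,\gamma)$, and the claim is proved.

\step{Step 4: The path system}

For each $j=1,\dots,m+1$, attach to $X$ the cylinder of $f_0\colon R_j\to X$. Also attach an arc at $v$. Call the result $P_0$, and let $r\colon P_0\to X$ be the PL retraction. On $P_0$ put $E(p,t)=r(p)$. Now glue the base of $B_j$ to the copy of $R_j$ in the $j$-th cylinder, and glue $(*,*)\in H\times H$ to the free end of the arc.

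The result is a path system $P$. The inclusion $X\to P$ is a simple homotopy equivalence, because $X\to P_0$ is one, each $B_j$ collapses to its base, and $H\times H$ is contractible \cite{Coh73}.

The sets $B_1,\dots,B_{m+1}$ and $H\times H$ are closed, pairwise disjoint, and disjoint from $X$. Let $B$ be their union. Define
\[
\nu=\begin{cases}
0&\text{on }(P-B)\times I,\\
2&\text{on }Z_H\text{ and on the sets }Z_j\times I,\\
1&\text{elsewhere.}
\end{cases}
\]
This is a grading. On its level $0$ the maps $E,e_0,e_1$ factor through $r$, so there we may replace $(p,t)$ by $(r(p),t)\in C_0\times I$. After this replacement, each level is a finite disjoint union of relatively open pieces of two kinds. A piece of the first kind lies in $A\times I$ for some $A\in\mathcal A$. A piece of the second kind is $Z_H$ or its complement in $H\times H\times I$.

It remains to choose a crossing continuously when $w$ and $w'$ range over two such pieces and $(E(w),E(w'))\in F$.
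\begin{itemize}
\item If $w\in C_i\times I$ and $w'\in C_{i'}\times I$, use \eqref{eq:taut}.
\item If both pieces are of the first kind and one of the two blocks is some $Z_j$, let $\gamma_0,\gamma_1$ be the two paths given by (F2). Their duration is $\Lambda<\tau_0$, so $([\gamma_0],[\gamma_1])$ lies in $H\times H$, and it is a crossing.
\item If $w=(h_0,h_1,t)$ and $w'=(h_0',h_1',t')$ both lie in $H\times H\times I$, use $(h_0,h_1')$.
\item If $w\in A\times I$ with $A\in\mathcal A$ and $w'=(h_0',h_1',t')$, then (F3) gives a slow path from $E(w')$ to $e_0(w)$. Applying Step 3 to $w'$ and this path gives $h\in H$ with endpoint $e_0(w)$. Use $(h,h_1')$.
\item If $w=(h_0,h_1,t)$ and $w'\in A\times I$ with $A\in\mathcal A$, then (F3) and Step 3 give in the same way $h\in H$ with endpoint $e_1(w')$. Use $(h_0,h)$.
\end{itemize}
All these choices are continuous, which completes the proof.
\end{proof}

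\section{The geodesic motion planner}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $X$ is a finite simplicial complex. Let $k=\TC(X)$. Shrink an optimal open cover of $X\times X$ to a cover by compact sets $F_0,\dots,F_k$. Then
\[
\mu(x,x')=\max\{i\;|\;(x,x')\in F_i\}
\]
is a grading of $X\times X$, and its level $i$ lies in $F_i$.

Let $\mathcal F$ consist of the sets $F_i$ and their images under the exchange of the two coordinates. Let $P$ and $\nu$ be given by Proposition \ref{prop:key}. Applying that proposition to constant paths shows that $(e_0,e_1)$ maps $P$ onto $X\times X$. Let $(Y,d)$ be the geodesic space of Section \ref{sec:cylinder}.

\step{Lower bound}

Since $Y\simeq X$, we have $\TC(X)=\TC(Y)\le\GC(Y,d)$.

\step{Upper bound}

Define a grading $\bar\nu$ of $Y$ by setting $\bar\nu=3$ on $X_0\cup X_1$, and $\bar\nu[p,t]=\nu(p,t)$ for $0<t<1$. For $y\in Y$, let $w(y)\in P\times I$ be its unique representative if $y\notin X_0\cup X_1$. If $y\in X_a$, let $w(y)$ be its representative in $X\times\{a\}$. The map $y\mapsto w(y)$ is continuous on each level of $\bar\nu$, the function $\nu(w(y))$ is constant there, and $E(w(y))=\rho(y)$.

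Let $\omega(y,y')$ be $1$ if the heights $t,t'$ of $y,y'$ are equal, and $0$ otherwise. This is a grading of $Y\times Y$, and so is
\[
\kappa(y,y')=\min\big(6,\ \bar\nu(y)+\bar\nu(y')+\omega(y,y')\big).
\]
We claim that $\bar\nu(y)$, $\bar\nu(y')$ and the sign of $t-t'$ are locally constant on each level of $\kappa$. For the levels below $6$ this follows from Lemma \ref{lem:sum}. If exactly one of $y,y'$ lies in $X_0\cup X_1$, then $\omega=0$ and $\kappa\le5$. If neither does, then again $\kappa\le5$. So the level $6$ is $(X_0\cup X_1)\times(X_0\cup X_1)$, where the claim is clear.

Define $\lambda$ on $\mathcal N$ by Lemma \ref{lem:near}, and on the closed set $\Phi$ of far pairs by
\[
\lambda(y,y')=3+\kappa(y,y')+\mu(\rho(y),\rho(y')).
\]
Then $\lambda$ is a grading of $Y\times Y$, and $\lambda\le k+9$. Its levels $0,1,2$ admit sections of $\pi$ by Lemma \ref{lem:near}.

Consider a higher level. By Lemma \ref{lem:sum} and the claim, it is a disjoint union of relatively open pieces, on each of which $\bar\nu(y)$, $\bar\nu(y')$, the sign of $t-t'$ and the index $i=\mu(\rho(y),\rho(y'))$ are constant. On such a piece, $w=w(y)$ and $w'=w(y')$ vary continuously within fixed levels of $\nu$, and $(E(w),E(w'))\in F_i$.

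If $t\le t'$ on the piece, Proposition \ref{prop:key} gives a continuous crossing for $(w,w')$. If $t>t'$, the same proposition, applied to the image of $F_i$ under the exchange of coordinates, gives a continuous crossing for $(w',w)$. In either case we obtain a continuous family of paths of length $\ell_f$, as in the proof of Proposition \ref{prop:metric}. These paths are geodesics, because the pairs are far.

Thus $\pi$ has a section over every level of $\lambda$, and $\GC(Y,d)\le k+9$.
\end{proof}

Corollary \ref{cor:main} follows from the theorem and the inequalities $\TC(X)\le\cat(X\times X)\le2\dim X$.

\section{Manifolds}\label{sec:manifolds}

To prove Theorem \ref{thm:manifold} we thicken $Y$ to a manifold. The thickening will be the mapping cylinder of a Lipschitz map to $Y$, and this costs only one further rule. The metric $d$ need not be Lipschitz equivalent to a PL metric near $X_0\cup X_1$, so an ordinary regular neighborhood has to be modified slightly. For this we use the following result; see \cite{Edw} and \cite[Section 24]{Daverman}.

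\begin{theorem}[Edwards]\label{thm:edwards}
Let $W$ be a manifold without boundary of dimension at least $5$, and let $g\colon W\to W'$ be a proper cell-like surjection onto a finite-dimensional metric space. Suppose that any two maps $D^2\to W'$ can be approximated by maps with disjoint images. Then, for every open cover $\mathcal U$ of $W'$, there is a homeomorphism $W\to W'$ which is $\mathcal U$-close to $g$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
Let $X$ be a PL triangulation of $M$, and let $P$, $(Y,d)$ and $\lambda$ be as in Section \ref{sec:proof}. The lower bound holds for every metric, so we only need to prove the upper bound.

\step{Step 1: A mapping cylinder homeomorphic to $M\times D^n$}

Let $Y'$ be the polyhedron obtained from $P\times I$ by gluing $\mathrm{Cyl}(e_a)$ along $P\times\{a\}$, for $a=0,1$. Define $\chi\colon Y'\to Y$ to be the quotient map on $P\times I$, and the retraction onto $X_a$ on $\mathrm{Cyl}(e_a)$. This map is Lipschitz on each simplex, and its point inverses are compact and contractible polyhedra.

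By the last assertion of Proposition \ref{prop:key}, the maps $e_0$ and $e_1$ are simple homotopy equivalences. Hence $Y'$ is simple homotopy equivalent to $M$. For large $n$, general position realizes this equivalence by a PL embedding of $Y'$ in the interior of $M\times D^n$, with codimension at least $3$. We may assume that $n\ge6$. The closure of the complement of a regular neighborhood $R$ of $Y'$ is then an $s$-cobordism. So $R\cong M\times D^n$ by the $s$-cobordism theorem \cite{RS}.

We choose $R$ in the usual way. Take a fine triangulation in which $Y'$ is a full subcomplex, and let $R$ be the set of points whose barycentric coordinates at the vertices of $Y'$ add up to at least $1/2$. The join lines exhibit $R$ as the mapping cylinder of a PL surjection $r\colon\partial R\to Y'$. Let $R'$ be the mapping cylinder of
\[
f=\chi\circ r\colon\partial R\to Y .
\]

The induced map $g\colon R\to R'$ is cell-like, and it is a homeomorphism from $R-Y'$ to $R'-Y$. The space $R'$ is finite-dimensional. Two discs in $R'-\partial R$ can be approximately lifted to the interior of $R$, because $g$ is cell-like. By general position the lifts can be made disjoint from each other and from $Y'$. Their images in $R'$ are then disjoint.

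Theorem \ref{thm:edwards} now gives a homeomorphism $R-\partial R\to R'-\partial R$ close to $g$. If the approximation becomes sufficiently fine towards $\partial R$, it extends by the identity on $\partial R$. Thus $R'\cong M\times D^n$.

\step{Step 2: The metric}

The polyhedron $\partial R\cong M\times S^{n-1}$ is connected. Give it a metric $d_\partial$ as in Lemma \ref{lem:cat1}. The map $f$ is Lipschitz. After enlarging $d_\partial$ by a constant factor, we may assume that $f$ is $1$-Lipschitz, and that geodesics of length at most $4$ are unique and depend continuously on their endpoints.

Write the points of $R'$ as $[z,u]$, with $z\in\partial R$, $u\in I$ and $[z,0]=f(z)\in Y$. The argument of Proposition \ref{prop:metric} shows that
\[
d'([z,u],[z',u'])=\min\big(|u-u'|+d_\partial(z,z'),\ u+u'+d(f(z),f(z'))\big)
\]
is a geodesic metric inducing the topology of $R'$. Indeed, both expressions are lengths of paths, and both are $1$-Lipschitz in $(z,u)$. For $u=0$ the minimum is the second expression, which is a $1$-Lipschitz function of $f(z)\in Y$.

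The pairs for which the second expression is the minimum form a closed set. Grade it by $1+\lambda(f(z),f(z'))$. On each level, go vertically to $Y$, follow the geodesic chosen in Section \ref{sec:proof}, and go vertically to the target.

The remaining pairs form an open set, to which we assign the value $0$. They satisfy $u,u'>0$. They also satisfy $d_\partial(z,z')<4$, since $Y$ has diameter at most $2$. So a vertical segment followed by the unique geodesic in $\partial R$ is a continuous choice of geodesic for them. Altogether $\GC(R',d')\le\TC(M)+10$.
\end{proof}

\section{Further work}\label{sec:further}

The constant in Theorem \ref{thm:main} is made up of three rules for near pairs and six further levels for far pairs. We have not tried to minimize it. In the theorem of Ganea mentioned in the introduction, the corresponding constant is $1$.

\medskip
\textbf{Question 1:} Is $\hGC(X)\le\TC(X)+1$ for every connected finite complex $X$?
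\medskip

The dimension of $Y$ is much larger than that of $X$, because each generation in Section \ref{sec:family} is parametrized by pairs of points from earlier ones. Accordingly, the disc in Theorem \ref{thm:manifold} has very large dimension.

\medskip
\textbf{Question 2:} Is there a constant $C$ such that every closed connected manifold $M$ itself has a geodesic metric with $\GC(M,d)\le\TC(M)+C$?
\medskip

Finally, our planner relies on the fact that all crossings have exactly the same length, and that geodesics branch along $X_0$ and $X_1$. Smoothing the metric destroys both features.

\medskip
\textbf{Question 3:} Does Theorem \ref{thm:main} hold, with some universal constant, if $Y$ is required to be a piecewise Euclidean complex, or a compact Riemannian manifold with boundary?

\end{document}
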